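\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\sA}{\mathcal A}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\hh}{\mathfrak H}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The singular locus of $\sA_g$]{The irreducible components of $\Sing(\sA_g)$ and the dimensions in which it is connected}
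\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The principal aim of this paper is to decide, for each $g\ge 3$, whether the singular locus of the coarse moduli space $\sA_g$ of principally polarized complex abelian varieties is connected. The answer (Theorem \ref{main}) is
$$\Sing(\sA_g)\ \text{is connected}\iff g\in\{4,7,10,12,13\}.$$
We also show that the number of connected components is $g^{(1/2+o(1))g^2}$.

The question was posed by Reyes-Carocca and Rodr\'iguez \cite{RR}, who proved that the varieties with an involution other than $-1$ form a connected set. Gonz\'alez-Aguilera, Mu\~noz-Porras and Zamora \cite{GMZ0} had found isolated singular points when $2g+1$ is prime. As far as we know, no other value of $g$ had been decided. For curves the answer is due to Bartolini, Costa and Izquierdo \cite{BCI}: if $g\geq4$, then $\Sing(\mathfrak M_g)$ is connected exactly for $g=4,7,13,17,19,59$.

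Our second aim is the irredundant irreducible decomposition of $\Sing(\sA_g)$ (Theorem \ref{components}), the analogue of Cornalba's theorem for curves \cite{Cor}. In \cite{GMZ1,GMZ2} the singular locus is written as a union of irreducible loci, and a criterion for such a locus to be a component is given in terms of the automorphism group of its general member. We classify the loci and compute this group. The components attached to indefinite Hermitian forms are listed explicitly. The remaining ones are far too numerous to be listed, and are characterized by a condition on a definite lattice.

Two of our tools have close precedents. The classification in Theorem \ref{types} is the symplectic counterpart of results of Brandhorst and Cattaneo \cite{BC} on quadratic lattices. The idea of finding lattices without automorphisms by comparing masses is taken from Bannai's work on quadratic unimodular lattices \cite{Ban}. We need an explicit Hermitian version, valid from rank $19$ on.

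The paper is arranged as follows. The first section attaches numerical invariants and a lattice to an automorphism of prime order. The second determines the irreducible components. In the third we show that there is one main connected component, and that every other connected component is irreducible and comes from a definite lattice. The fourth section applies the mass formula in dimensions $g\le18$. The fifth treats all $g\ge19$, by means of principal polarizations on $(\CC/\ZZ[i])^g$. We end with some questions.

\section{Automorphisms of prime order and their invariants}

Throughout, $g\ge3$. Let $\La=\ZZ^{2g}$ carry a unimodular alternating form $E$, and put $\Gamma=Sp(\La)$. We regard Siegel space $\hh$ as the set of complex structures $J$ on $\La_\RR$ polarized by $E$, so that $\sA_g=\Gamma\backslash\hh$. The variety $A$ defined by $J$ has tangent space $T=(\La_\RR,J)$, and $\La_\CC=T\oplus\overline T$. The group $\Aut(A)$ of automorphisms respecting the polarization is the stabilizer of $J$. By \cite{Oort}, $A$ is a singular point of $\sA_g$ if and only if $\Aut(A)\ne\{\pm1\}$. Every finite subgroup of $\Gamma$ has a non-empty connected fixed set in $\hh$.

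\begin{defin}
An element $\si\ne\pm1$ of $\Gamma$ is \emph{prime} if $\si^2=\pm1$ or if its order is an odd prime. We write $Z(\si)$ for the image in $\sA_g$ of the fixed set $\hh^\si$. We call $\si$ \emph{definite} if there is no $\lambda\neq1$ such that both $\lambda$ and $\bar\lambda$ are eigenvalues of $\si$ on $T$, for $J\in\hh^\si$. Otherwise $\si$ is \emph{indefinite}.
\end{defin}

Thus $\Sing(\sA_g)$ is the union of the finitely many closed irreducible sets $Z(\si)$. The word \emph{involution} will always exclude $-1$. Involutions are indefinite.

For a prime element $\si$ let $\La_0=\La_0(\si)$ be its fixed lattice, of rank $2h$, and let $M=M(\si)=\La_0^\perp$. Dual lattices are denoted by $\#$.

\begin{lemma}\label{glue}
Let $\si$ have prime order $p$. Then $M^\#/M\cong\FF_p^{2a}$ with $a\le h$, and $\si$ acts trivially on this group. The conjugacy class of $\si$ is determined by $h$ and $(M,E,\si)$. Conversely, let $M$ be an alternating lattice with an isometry of order $p$ which has no fixed vector and acts trivially on $M^\#/M\cong\FF_p^{2a}$. Then $M$ occurs for every $h\ge a$, in dimension $h+\frac12\operatorname{rank}M$.
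\end{lemma}

\begin{proof}
Since $\La$ is unimodular, $\La/(\La_0\oplus M)$ is the graph of an equivariant anti-isometry $\La_0^\#/\La_0\to M^\#/M$. It is killed by $p$. So $\La_0$ has elementary divisors $(1^{h-a},p^a)$, and is determined by $h$ and $a$. Any anti-isometry defines a unimodular overlattice. All choices are equivalent, because $Sp(\La_0)\to Sp_{2a}(\FF_p)$ is onto.
\end{proof}

\begin{rem}\label{two}
(1) Involutions are therefore classified by $(h,a)$, with $0<h<g$ and $0\le a\le\min(h,g-h)$, as Reiner showed (see \cite{RR}). Such an involution is an orthogonal sum of signs on planes and of $a$ exchanges of two planes. So $Z(\si)$ contains the $g$-th power of every elliptic curve, and we recover the theorem of \cite{RR}.

(2) If $\si^2=-1$, then $\La=M$ is a unimodular Hermitian $\ZZ[i]$-lattice. In the indefinite case it is determined by its signature $(r,s)$ and its parity. It is diagonal if it is odd. If it is even, then $r\equiv s \bmod 4$, and it is a sum of hyperbolic planes and definite lattices of rank $4$. See \cite[\S7]{All}.
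\end{rem}

Now let $p$ be odd. Put $d=(p-1)/2$, $\zeta=e^{2\pi i/p}$, $K=\QQ(\zeta)$, $F=K\cap\RR$, $\sO=\ZZ[\zeta]$ and $\varpi=\zeta-\bar\zeta$. Through $\si$, the lattice $M$ is an $\sO$-module, of rank $n$ say. We have $E=\Tr_{K/\QQ}(\varpi^{2-p}H)$ for a unique Hermitian form $H$ on $M_\QQ$. The duals for $E$ and $H$ agree, and $M\subset M^\#\subset\varpi^{-1}M$. Let $n_j$ be the multiplicity of $\zeta^j$ on $T$. Then $n_j+n_{p-j}=n$. The signature of $H$ at the $j$-th real place of $F$ is $(n_j,n_{p-j})$, up to an exchange depending only on $j$.

\begin{defin}
The \emph{numerical type} of $\si$ is $(h,n,a;n_1,\dots,n_{p-1})$. A system of non-negative integers with $n\ge1$, $g=h+nd$ and $n_j+n_{p-j}=n$ is \emph{admissible} if $a\le h$, $2a\le n$, and
\begin{equation}\label{parity}
n_1+\dots+n_d\equiv ad \bmod 2\qquad\text{in case } n=2a.
\end{equation}
\end{defin}

\begin{theo}\label{types}
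{\rm(i)} A numerical type occurs if and only if it is admissible. The lattices $M$ of a given type form one genus.

{\rm(ii)} If the type is indefinite, or if $n=1$, then $M$ is determined by the Hermitian lattice $\bigwedge^nM$. The number of conjugacy classes of this type is then the relative class number $h_p^-$ of $K$.
\end{theo}

\begin{proof}
We use the local classification of \cite{Jac}. Away from $p$ the lattice is unimodular, hence locally unique, and its determinant is a local norm. At $p$ it is the sum of a unimodular lattice of rank $n-2a$ and of $a$ planes with Gram matrix $\left(\begin{smallmatrix}0&\varpi\\ \bar\varpi&0\end{smallmatrix}\right)$. There it is determined by $a$ and by its determinant modulo norms. This determinant is arbitrary if $n>2a$, and equals $(-1)^a$ if $n=2a$. By Landherr's theorem the only global constraint is the product formula for the determinant. As $-1$ is a norm at $p$ exactly when $d$ is even, (i) follows.

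Let $K^1$ be the torus of elements of norm one. Let $\widehat K^1$ be its group of finite ad\`eles, and $\widehat\sO^1$ the maximal compact subgroup. By strong approximation for $SU$ (compare \cite{Shi}), the determinant identifies the classes in the genus with $\widehat K^1/K^1D$, where $D=\det U(\widehat M)$. The local description gives $D=\widehat\sO^1$ if $n>2a$. If $n=2a$, then $D$ contains the subgroup of index two defined by $x\equiv1\bmod\varpi$, and this subgroup does not contain $-1\in K^1$. In both cases $K^1D=K^1\widehat\sO^1$.

By Hilbert's Theorem 90, and since $\varpi\sO$ is principal, $\mathfrak b\mapsto\mathfrak b/\bar{\mathfrak b}$ identifies $Cl(K)/Cl(F)$ with $\widehat K^1/K^1\widehat\sO^1$. This group has order $h_p^-$ by \cite[Theorem 4.14]{Was}.
\end{proof}

\section{Irreducible components of $\Sing(\sA_g)$}

Let $G(\si)\subset\Gamma$ be the pointwise stabilizer of $\hh^\si$, that is, the automorphism group of a very general member of $Z(\si)$. By Baire's theorem, $Z(\si)\subset Z(\tau)$ if and only if $\tau$ is conjugate to an element of $G(\si)$.

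If $\si$ is definite, then $J$ is constant on $M_\RR$, and defines a polarized abelian variety $P=M_\RR/M$. On $(\La_0)_\RR$ it is an arbitrary point of the Siegel space of degree $h$. Hence
$$G(\si)=\{(\varepsilon,u)\in\{\pm1_{\La_0}\}\times\Aut(P)\ :\ u \text{ acts as }\varepsilon\text{ on }M^\#/M\},$$
which is to be read as $\Aut(P)$ if $h=0$.

\begin{prop}\label{generic}
If $\si$ is indefinite, then $G(\si)=\langle\si,-1\rangle$, except when $\si$ has odd order and one of the following holds:
\begin{enumerate}
\item[(a)] $a=0<h$;
\item[(b)] $n=2$, and $M$ has a basis with Gram matrix $\left(\begin{smallmatrix}0&\varpi^a\\ \bar\varpi^a&0\end{smallmatrix}\right)$.
\end{enumerate}
In these two cases $G(\si)$ contains an involution.
\end{prop}

\begin{proof}
The products $J^{-1}J'$, with $J,J'\in\hh^\si$, generate a normal subgroup of the real centralizer of $\si$. This subgroup contains all the non-compact simple factors. An element $\ga\in G(\si)$ commutes with these factors. Being rational, it commutes with every $\QQ$-simple factor which is not compact over $\RR$.

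If $\si$ is an involution, it follows that $\ga$ is $\pm1$ on each eigenspace. If $\si^2=-1$, then $\ga$ lies in the commutant of $SU(M_\QQ)$, which is $\QQ(\si)$ because $g\ge3$. This settles these two cases.

Let $\si$ have odd order. Then $\ga$ is $\pm1$ on $\La_0$, and on $M_\QQ$ it lies in the commutant of $SU(M_\QQ)$. Suppose that it acts on $M_\QQ$ as an element of $K$, necessarily $\pm\zeta^k$. If $a>0$ the two signs must agree, so $\ga\in\langle\si,-1\rangle$; the same conclusion is clear if $h=0$. In case (a), the pair $(1,-1)$ is an involution in $G(\si)$.

The commutant is $K$ if $n\ge3$. If $n=2$, it consists of the sums $\alpha+\jmath$, where $\alpha\in K$ and $\jmath$ is either zero or the antilinear map defined by
$$x\wedge y=H(y,\jmath x)\,\omega$$
for some $0\ne\omega\in\bigwedge^2M_\QQ$. At a definite place $J$ is an imaginary scalar, which forces $\jmath=0$. So assume that all $n_j$ equal $1$. Then $J|_{M_\RR}$ lies in $SU(M_\RR)$ and commutes with every $\jmath$.

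The map $\jmath$ is self-adjoint for $E$, and $\jmath^2=-H(\omega,\omega)^{-1}$. Hence $\alpha+\jmath$ is symplectic if and only if $\alpha\bar\alpha+\jmath^2+2\alpha\jmath=1$. For $\jmath\neq0$ this means that $\alpha=0$ and $H(\omega,\omega)=-1$.

Write $\bigwedge^2M=\mathfrak a\omega$. Then $(\jmath M)^\#=\mathfrak a^{-1}M$, while $M^\#=\varpi^{-a}M$. So $\jmath M=M$ if and only if $\mathfrak a=\varpi^a\sO$. Thus a symplectic $\jmath$ preserving $M$ exists exactly when $\bigwedge^2M\cong\langle-(\varpi\bar\varpi)^a\rangle$. By Theorem \ref{types} this is case (b). In that case $\jmath^2=1$. If $a=1$, then $\jmath$ acts on $M^\#/M$ through $SL_2(\FF_p)$, hence as $\pm1$. So $\jmath$ extends to an involution in $G(\si)$.
\end{proof}

\begin{defin}
A prime element $\si$ is \emph{exceptional} if it is definite and either $\si^2=-1$ or $a=h$. In the latter case $E$ is divisible by $p$ on $\La_0$.
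\end{defin}

\begin{lemma}\label{cyclic}
Let $G\supsetneq\{\pm1\}$ be a finite subgroup of $\Gamma$ whose prime elements are all definite. Assume that they are all exceptional, or that they all have the same fixed lattice. Then $G$ is cyclic of order $2p^k$, for some prime $p\geq2$.
\end{lemma}

\begin{proof}
Fix $J\in\hh^G$. The group $G$ has no involution. It has no subgroup $(\ZZ/p)^2$ with $p$ odd either. Indeed, two independent characters of such a subgroup would occur in $T$, and they would take the values $\zeta$ and $\bar\zeta$ on some element.

Next we show that prime elements $\si,\tau$ of coprime orders cannot commute. Suppose they do, and have a common eigenvector in $\La_\CC$ with eigenvalues $\lambda\ne1$ and $\mu\ne1$. By Galois conjugation the pair $(\lambda,\bar\mu)$ occurs as well. The $\lambda$-eigenspace of $\si$ lies entirely in $T$ or in $\overline T$, so $\tau$ is indefinite, a contradiction.

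Hence $M(\tau)\subset\La_0(\si)$. This is impossible if the fixed lattices agree. If $\si$ is exceptional, then it has odd order $p$, and $E$ is divisible by $p$ on $M(\tau)$. But the discriminant of $M(\tau)$ is prime to $p$.

Suppose $4$ divides $|G|$. Then $G$ contains an element of square $-1$. Each such element acts on $T$ as $\pm i$, so is central. Thus $G$ is a $2$-group with a single subgroup of order $2$ and a single one of order $4$, and it is cyclic.

Otherwise $G=\{\pm1\}\times G'$, where $G'$ has odd order and cyclic Sylow subgroups. Such a group is supersolvable. So it has a normal subgroup $\langle\si\rangle$ whose order $p$ is the largest prime dividing $|G'|$. An element $\tau\in G'$ of prime order $\ell\ne p$ would not centralize $\si$. It would then permute the non-trivial eigenspaces of $\si$ on $T$ in orbits of length $\ell$, and would be indefinite. So $G'$ is a cyclic $p$-group.
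\end{proof}

\begin{theo}\label{components}
The irreducible components of $\Sing(\sA_g)$ are the sets $Z(\si)$ for which one of the following holds:
\begin{enumerate}
\item $\si$ is an involution;
\item $\si^2=-1$ and $\si$ is indefinite;
\item $\si$ is indefinite of odd order, and is not as in {\rm(a)} or {\rm(b)} of Proposition \ref{generic};
\item $\si$ is definite and $G(\si)$ is cyclic of order $2p^k$, for a prime $p\ge2$.
\end{enumerate}
Two of these components coincide if and only if the groups $\langle\si,-1\rangle$ are conjugate.
\end{theo}

The conjugacy classes in (1)--(3) are enumerated by Remark \ref{two} and Theorem \ref{types}. Condition (b) removes exactly one of the $h_p^-$ classes from each type with all $n_j=1$.

\begin{proof}
In each of the four cases, every prime element $\tau\in G(\si)$ satisfies $\langle\tau,-1\rangle=\langle\si,-1\rangle$. So $Z(\si)$ is a component, and it determines $\langle\si,-1\rangle$ up to conjugacy.

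In cases (a) and (b) we have $Z(\si)\subset Z(\iota)$ for an involution $\iota$. The inclusion is strict, because $|G(\iota)|=4$.

Finally, let $\si$ be definite and let $Z(\si)$ be a component. For each prime $\tau\in G(\si)$ we have $Z(\tau)=Z(\si)$. Hence $\hh^\tau=\hh^\si$ and $\si\in G(\tau)$. If $\tau$ were indefinite, the cases already treated would give $G(\tau)=\langle\tau,-1\rangle$, a group without definite prime elements. So $\tau$ is definite. Its fixed space is then spanned by the images of the differences $J-J'$, for $J,J'\in\hh^\tau$. It therefore equals the fixed space of $\si$, and Lemma \ref{cyclic} applies.
\end{proof}

\section{Connected components of $\Sing(\sA_g)$}

By Remark \ref{two}, all varieties with an involution lie in a single connected component $\sS_0$ of $\Sing(\sA_g)$. In particular $\sS_0$ contains all products. So $Z(\si)\subset\sS_0$ whenever $(\La,\si)$ is a non-trivial orthogonal sum.

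\begin{prop}\label{mainpart}
If $\si$ is not exceptional, then $Z(\si)\subset\sS_0$.
\end{prop}

\begin{proof}
For $\si^2=\pm1$ this follows from Remark \ref{two}. Let $\si$ have odd order. If $a<h$, a unimodular plane of $\La_0$ splits off. So we may assume that $a=h$ and that $\si$ is indefinite.

Suppose that the type of $\si$ is a sum of two admissible types. By varying one summand within its genus we obtain every class of determinant. Theorem \ref{types} then shows that $(\La,\si)$ decomposes.

If $n>2a$, we subtract a type with $(h,n,a)=(0,1,0)$. If $n=2a\ge4$, we subtract a type with $(h,n,a)=(1,2,1)$. In both cases, at a place where $n_jn_{p-j}>0$, the multiplicity of $\zeta^j$ in the subtracted type can be given either parity. So \eqref{parity} can be met for both summands.

There remains the case $(h,n,a)=(1,2,1)$. We claim that $U(M)$ contains an element $u$ with $u^2=-1$. The field $K'=K(i)$ is unramified over its real subfield $F'$ at all finite places, and the different of $K'/K$ is $(2)$. Consider Hermitian lattices of rank one over $\ZZ[\zeta,i]$ whose scale ideal is $(\varpi/2)$. By the product formula, such a lattice exists with prescribed signs at the real places of $F'$ if and only if the number of negative signs has a certain fixed parity.

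Taking the trace to $K$ gives a lattice with $n=2$ and $a=1$. So that parity is the one imposed by \eqref{parity}, and the signature of $M$ is attained. Twisting by $\mathfrak b/\bar{\mathfrak b}$, for an ideal $\mathfrak b$ of $K'$, multiplies the determinant by the norm of $\mathfrak b/\bar{\mathfrak b}$. Since $K'/K$ is ramified, the norm $Cl(K')\to Cl(K)$ is onto. So all classes are attained, which proves the claim.

The elements of $SL_2(\FF_p)$ of square $-1$ are all conjugate. Hence the action of $u$ on $M^\#/M$ lifts to some $b\in Sp(\La_0)=SL_2(\ZZ)$ with $b^2=-1$. Moreover $b$ may be taken in either of the two conjugacy classes of such elements. We can thus arrange that $\tau=(b,u)\in\Gamma$ is indefinite. Then $Z(\tau)\subset\sS_0$. Since $\si$ and $\tau$ commute, $Z(\si)$ meets $Z(\tau)$.
\end{proof}

\begin{theo}\label{structure}
The connected components of $\Sing(\sA_g)$ other than $\sS_0$ are exactly the sets $Z(\si)$ all of whose members have a cyclic automorphism group of order $2p^k$, with $p\ge2$ prime. For each of them $\si$ is exceptional.
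\end{theo}

\begin{proof}
Let $A\in\Sing(\sA_g)\setminus\sS_0$. By Proposition \ref{mainpart} every prime element of $\Aut(A)$ is exceptional. By Lemma \ref{cyclic}, $\Aut(A)$ is cyclic of order $2p^k$. A point with such a group lies on only one of the sets $Z(\si)$, and not on the locus of an involution. Since these sets are closed, connected and finite in number, both implications follow.
\end{proof}

\section{Definite lattices and the dimensions $g\le18$}

Let $K/F$ be any CM extension, with $[F:\QQ]=d$ and quadratic character $\chi$. Let $M$ be a Hermitian lattice of rank $n$ over the integers of $K$, definite at each real place. Its \emph{mass} is the sum of $1/|U(M')|$ over the classes $M'$ in its genus. The mass formula reads
\begin{equation}\label{mass}
\mass(M)=2\,W_n\prod_v\lambda_v,\qquad W_n=w_1\cdots w_n,
\end{equation}
where $v$ runs over the finite places of $F$, and
$$w_j=2^{-d}|L(1-j,\chi^j)|=\Big(\frac{(j-1)!}{(2\pi)^j}\Big)^dD_j^{\,j-1/2}L(j,\chi^j).$$
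Here $D_j$ is $|d_F|$ for even $j$, and $|d_K/d_F|$ for odd $j$. We need the following local factors (see \cite{GHY}, \cite[Chapter 4]{Kir}, and \cite{HK} for the third). Square brackets denote Gaussian binomial coefficients.

\begin{enumerate}
\item[(M1)] Let $v$ be unramified, of norm $q$. If $M_v$ has Jordan constituents of consecutive scales and of ranks $n-c$ and $c$, then $\lambda_v=\big|\qbin nc_{\chi(v)q}\big|$.
\item[(M2)] For the lattices of Theorem \ref{types}, at the place above $p$,
$$2\lambda_v=\qbin{\lfloor n/2\rfloor}{a}_{p^2}\times\begin{cases}1&n\text{ odd},\\ p^{n/2-a}\pm1& n\text{ even},\ n>2a,\\ 2& n=2a.\end{cases}$$
\item[(M3)] The positive definite unimodular $\ZZ[i]$-lattices of rank $n$ form at most two genera. The odd genus has mass $\mu_n=W_n$ for odd $n$, and $\mu_n=(2^n-1)W_n$ for even $n$. The even genus exists when $4\mid n$, and has mass $2W_n$.
\end{enumerate}

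The $w_j$ are products of generalized Bernoulli numbers. For $\QQ(i)$ and $\QQ(\zeta_3)$,
$$w_2,w_4,\dots,w_{12}=\tfrac1{24},\ \tfrac1{240},\ \tfrac1{504},\ \tfrac1{480},\ \tfrac1{264},\ \tfrac{691}{65520}.$$
The other values we use are:
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\QQ(i)&w_1,w_3,\dots,w_{13}&\frac14,\ \frac14,\ \frac54,\ \frac{61}4,\ \frac{1385}4,\ \frac{50521}4,\ \frac{2702765}4\\
p=3&w_1,w_3,\dots,w_{13}&\frac16,\ \frac19,\ \frac13,\ \frac73,\ \frac{809}{27},\ \frac{1847}3,\ \frac{55601}3\\
p=5&w_1,\dots,w_6&\frac1{10},\ \frac1{120},\ \frac15,\ \frac1{240},\ \frac{293}{25},\ \frac{67}{2520}\\
p=7&w_1,\dots,w_4&\frac1{14},\ \frac1{168},\ \frac87,\ \frac{79}{1680}\\
p=11,13,17&(w_1,w_2)&(\frac1{22},\frac5{264}),\ (\frac1{26},\frac{19}{312}),\ (\frac1{34},\frac{73}{51})
\end{array}$$

\begin{rem}\label{SU}
Suppose $n=2$ and $a=1$. Then $U(M)$ acts on $M^\#/M\cong M/\varpi M$ through $SL_2(\FF_p)$. So its determinants are congruent to $1$ modulo $\varpi$, and $U(M)=\langle\zeta\rangle\times SU(M)$. In particular $U(M)$ contains no involution.
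\end{rem}

We first bound $U(M)$ for the components of Theorem \ref{structure}. We write $n_{(p)}$ for the largest power of $p$ dividing $n$.

\begin{lemma}\label{bound}
Let $Z(\si)\ne\sS_0$ be a connected component, and put $U=U(M)$. If $\si^2=-1$, then $|U|\le4g_{(2)}$. If $\si$ has odd order $p$, then:
\begin{enumerate}
\item the kernel of $\rho\colon U\to Sp(M^\#/M)=Sp_{2h}(\FF_p)$ has order dividing $2p\,n_{(p)}$;
\item the $2$-part of $|U|$ is $2$, and its $3$-part is $1$ if $p\ne3$ and at most $3n_{(3)}$ if $p=3$;
\item every prime $\ell\ne p$ dividing $|U|$ is at most $n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a cyclic group of order $p^k$ acts on $M$ and contains $\si$. Then $M_\QQ$ is a vector space over $\QQ(\zeta_{p^k})$, so $p^{k-1}\mid n$. Likewise $2^{k-2}\mid g$ if $\si^2=-1$ and the group has order $2^k$. In view of Theorem \ref{structure}, this gives the first assertion. It also gives (1), because $\ker\rho$ acts on every member of $Z(\si)$. Statement (3) holds because $[K(\zeta_\ell):K]=\ell-1$.

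Let $u\in U$ satisfy $u^2=1$, $u^2=-1$ or $u^3=1$. We use the classification of conjugacy classes in $Sp_{2h}(\FF_p)$ from \cite{Wall}. It shows that $\rho(u)$ is an orthogonal sum of reductions of elements of $SL_2(\ZZ)$ satisfying the same equation, together with, if $p=3$, cyclic permutations of three planes. So $\rho(u)$ lifts to an element $b\in Sp(\La_0)=Sp_{2h}(\ZZ)$ satisfying the same equation as $u$.

Then $(b,u)$ is an automorphism of some member of $Z(\si)$. It lies in a cyclic group of order $2p^k$ containing $\si$, so $u\in\langle\si,-1\rangle$. Hence the Sylow $2$-subgroup of $U$ is $\{\pm1\}$. A Sylow $3$-subgroup is trivial if $p\neq3$, and is cyclic and contains $\si$ if $p=3$. This proves (2).
\end{proof}

\begin{prop}\label{connected}
$\Sing(\sA_g)$ is connected for $g=4,7,10,12,13$.
\end{prop}

\begin{proof}
Suppose that $Z(\si)\ne\sS_0$ is a connected component. We contradict the inequality $|U|\cdot\mass(M)\ge1$.

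{\bf Case $\si^2=-1$.} For $g\le12$ we have $|U|\le16$, and (M3) gives $\mass(M)<7\cdot10^{-4}$. For $g=13$ we have $|U|=4$ and $\mass(M)<0.101$.

In the remaining cases $a=h$, $2h\le n$ and $g=h+nd$.

{\bf Case $p=3$.} Here $h\le4$. The parts of $|Sp_{2h}(\FF_3)|$ prime to $6$ are $1$, $5$, $5\cdot7\cdot13$ and $5^2\cdot7\cdot13\cdot41$, for $h=1,2,3,4$. Moreover $n\le10$ if $h\ge3$. So Lemma \ref{bound} gives $|U|\le270$ for $h\le2$, and $|U|\le9450$ for $h=3,4$. By (M2), the masses are bounded as follows.
$$\begin{array}{c|ccccc}
&h=0&h=1&h=2&h=3&h=4\\ \hline
g=4&4\cdot10^{-5}&8\cdot10^{-4}\\
g=7&5\cdot10^{-9}&2\cdot10^{-6}&2\cdot10^{-6}\\
g=10&3\cdot10^{-10}&3\cdot10^{-7}&8\cdot10^{-7}&5\cdot10^{-9}\\
g=12&6\cdot10^{-9}&6\cdot10^{-6}&2\cdot10^{-5}&3\cdot10^{-7}&3\cdot10^{-11}\\
g=13&2\cdot10^{-7}&2\cdot10^{-4}&5\cdot10^{-4}&8\cdot10^{-6}&4\cdot10^{-10}
\end{array}$$
In each case $|U|\cdot\mass(M)<1$.

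{\bf Case $p\ge5$.} The next table lists all possible triples $(p,n,h)$. In none of them does a prime $\ell\ne p$ with $5\le\ell\le n+1$ divide $|Sp_{2h}(\FF_p)|$. Hence $|U|$ divides $2p^{1+h^2}n_{(p)}$.
$$\begin{array}{c|c|c||c|c|c}
(p,n,h)&|U|\le&\mass\le&(p,n,h)&|U|\le&\mass\le\\ \hline
(5,2,0)&10&5\cdot10^{-3}&(7,2,1)&98&8.6\cdot10^{-4}\\
(5,3,1)&50&1.7\cdot10^{-4}&(7,3,1)&98&4.9\cdot10^{-4}\\
(5,5,0)&50&8.2\cdot10^{-6}&(7,4,0)&14&1.2\cdot10^{-3}\\
(5,4,2)&6250&1.4\cdot10^{-6}&(7,4,1)&98&9.2\cdot10^{-3}\\
(5,6,0)&10&2.8\cdot10^{-5}&(11,2,0)&22&1.1\cdot10^{-2}\\
(5,5,2)&31250&8.2\cdot10^{-6}&(13,2,0)&26&3.3\cdot10^{-2}\\
(5,6,1)&50&3.7\cdot10^{-3}&(13,2,1)&338&19/4056
\end{array}$$
Only $(13,2,1)$ survives. In that case Remark \ref{SU} and the mass formula give
$$\sum_{M'}\frac1{|SU(M')/\pm1|}=\frac{19}{156}.$$
The elements of $SU(M')\subset SU(2)$ have traces in $F$, so their orders divide $4$, $6$ or $26$. By the list of finite subgroups of $SU(2)$, every denominator in the sum is at most $26$. The denominator belonging to $M$ divides $13$ and cannot be $1$, so it is $13$. The other terms then add up to $7/156<2/26$. There is thus exactly one other term, which is absurd since $156/7\notin\ZZ$.
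\end{proof}

The \emph{mass} of a set of classes of pairs $(M,u)$, with $u\in U(M)$, is the sum of the numbers $1/|\Aut(M,u)|$. It equals the sum, over the classes $M$, of the number of relevant elements $u$ divided by $|U(M)|$. So it bounds the mass of the lattices admitting such an element.

\begin{prop}\label{small}
$\Sing(\sA_g)$ is disconnected for $g=3,5,6,8,9,11$ and for $14\le g\le18$.
\end{prop}

\begin{proof}
The CM type $\Phi=\{1,\dots,d\}$ of $\QQ(\zeta_p)$ is primitive, because the sum of its elements is prime to $p$. So an abelian variety $X$ of this type is simple, with $\End(X)_\QQ=K$. If $2g+1$ is prime, Theorem \ref{structure} therefore gives an isolated point, as in \cite{GMZ0}. This leaves $g=16$ and $g=17$.

Take $p=17$, $n=2$, and $n_j=2$ for $j\in\Phi$. Take $a=h=0$ for $g=16$, and $a=h=1$ for $g=17$. Both types are admissible, and $P$ is isogenous to $X^2$. Hence $\Aut(P)=U(M)$, and $P$ contains no elliptic curve. Only the primes $2$, $3$, $17$ can divide $|U(M)|$, and there is no element of order $17^2$.

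Consider the pairs $(M,u)$ with $u^2=-1$, respectively with $u$ of order $3$. They are lattices of rank one over $\ZZ[\zeta_{68}]$, respectively $\ZZ[\zeta_{51}]$, with prescribed scale ideal and signs. These fields are unramified over their real subfields at all finite places. So in each case there is at most one genus.

The relative class numbers are $8$ and $5$, by the tables in \cite{Was}. So \eqref{mass} gives the masses $8/68$ and $5/102$. As $u\ne u^{-1}$, the lattices admitting such an element have mass at most
$$\tfrac12\big(\tfrac8{68}+\tfrac5{102}\big)=\tfrac1{12}.$$

{\bf Case $g=17$.} The genus has mass $73/867>1/12$. By Remark \ref{SU} we can thus choose $M$ so that $U(M)$ has exponent $34$. An automorphism of a member of $Z(\si)$ is a pair $(b,u)$. Here $b$ is an automorphism of an elliptic curve, $u\in U(M)$, and the two agree on the $17$-torsion of the curve, identified with $M^\#/M$. Hence $b=\pm1$, and we may assume $b=1$.

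Then $u^{17}=1$, and $(u-1)/\varpi$ is an endomorphism of $M$. If $u$ were not scalar, the two eigenvalues of this endomorphism would differ by a unit. So $M$ would split into lattices $M_i$ of rank one with $M_i^\#=\varpi^{-1}M_i$. This is impossible, since the scale ideal of a lattice of rank one comes from $F$. Thus every member of $Z(\si)$ has automorphism group $\langle-\si\rangle$, and $Z(\si)$ is a connected component other than $\sS_0$.

{\bf Case $g=16$.} The genus has mass at least $16W_2>0.67$. Let $u$ be an involution or a non-scalar element of order $17$, with eigenlattices $M_1$ and $M_2$. Then
$$M/(M_1\oplus M_2)\cong M_1^\#/M_1\cong\sO/\mathfrak a\sO$$
for an ideal $\mathfrak a$ of $F$. If $u$ has order $17$, this group is killed by $\varpi$, hence is trivial. Then $M$ has an involution too.

If $u$ is an involution, then $\mathfrak a$ divides $2$. In $F$, the ideal $(2)$ is a product of two primes of norm $16$, both inert in $K$. For each $\mathfrak a$ the $M_i$ lie in at most one genus, of mass $1/34$. There are $17$ gluings for each prime dividing $\mathfrak a$. So these pairs have mass at most $(1+17)^2/34^2<0.29$.

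Since $0.29+1/12<0.67$, some $M$ has $U(M)=\langle-\zeta\rangle$. It gives an isolated point.
\end{proof}

\section{Gaussian lattices and the dimensions $g\ge19$}

In this section $n\ge19$, and $M$ runs through the genus of the standard Hermitian lattice $\ZZ[i]^n$. Put
$$B_k=\prod_{j=1}^k\frac{(j-1)!}{\pi^j},\qquad e_k=\prod_{j=1}^kL^*(j,\chi^j),\qquad \varphi_k=\prod_{j=1}^k(1-2^{-j}).$$
Here $\chi$ is the character of $\QQ(i)$, and the star means that the Euler factor at $2$ is omitted. One has $e_1=\pi/4$, $e_k<0.97$ for all $k\ge1$, and $1/\varphi_k<3.463$. By (M3),
$$\mu_n=B_ne_n\prod_{1\le j<n/2}(1-4^{-j})^{-1},\qquad\text{so}\qquad 1.37B_n<\mu_n<1.39B_n .$$

Let $R=\ZZ_2[i]$. For a non-degenerate Hermitian $k\times k$ matrix $S$ over $R$, put
$$\alpha(S)=\lim_{\nu\to\infty}2^{-\nu k^2}\#\{X\in M_k(R/2^\nu):X^*SX\equiv S\bmod 2^\nu\}.$$
Let $N$ be a positive definite $\ZZ[i]$-lattice of rank $k$, and let $2^\delta$ be the $2$-part of $\det N$. In the form given by Braun \cite{Bra}, the mass formula is
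\begin{equation}\label{braun}
\mass(N)=2B_ke_k\,\frac{2^{\delta k}}{\alpha(N)}\prod_{v\text{ odd}}\lambda_v .
\end{equation}
Give volume one to $M_k(R)$ and to the set of its Hermitian elements. Let $\mathcal U\subset GL_k(R)$ be an open subgroup. Counting orbits and stabilizers modulo $2^\nu$ gives
\begin{equation}\label{orbit}
\frac{[U(S):U(S)\cap\mathcal U]}{\alpha(S)}=\frac{\vol(\mathcal U\cdot S)}{\vol(\mathcal U)},
\end{equation}
where $U(S)$ is the stabilizer of $S$ in $GL_k(R)$. The same holds for pairs of matrices. In particular, the sum of $1/\alpha(S)$ over all unimodular classes $S$ is at most $1/\varphi_k$.

\begin{lemma}\label{invol}
The lattices $M$ admitting an involution have mass less than $0.64\,\mu_n$.
\end{lemma}

\begin{proof}
Let $\ga$ be an involution, with eigenlattices $M_\pm$. Replacing $\ga$ by $-\ga$ if necessary, we assume that the rank $k$ of $M_+$ is at most $n/2$. The lattices $M_\pm$ are unimodular at the odd primes. So the genus of the pair $(M,\ga)$ is determined by its completion at $2$. Its mass is
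$$\mass(M_+)\,\mass(M_-)\,[U(M_{+,2})\times U(M_{-,2}):\Aut(M_2,\ga)].$$

Put $\theta=1+i$. We have $M/(M_+\oplus M_-)\cong(R/\theta)^b\oplus(R/2)^c$, and this group is isomorphic to $M_\pm^\#/M_\pm$. So $\det M_\pm=2^{b/2+c}$, and $b$ is even. By the theory of elementary divisors, the $R[\ga]$-module $M_2$ is a direct sum of modules of the four kinds
$$\langle x\rangle,\qquad\langle y\rangle,\qquad\langle x,y,(x+y)/\theta\rangle,\qquad\langle x,y,(x+y)/2\rangle,$$
where $\ga x=x$ and $\ga y=-y$. Their multiplicities $u,v,b,c$ satisfy $k=u+b+c$ and $n-k=v+b+c$.

Fix this module. Compare the homomorphisms between two summands with the pairs of homomorphisms between their eigenlattices. The index is:
\begin{itemize}
\item $2$ from the third kind to any kind;
\item $4$ from the fourth kind to the first, second or fourth;
\item $8$ from the fourth kind to the third;
\item $1$ in all other cases.
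\end{itemize}
So the endomorphism ring of the module has index $2^I$ in $\End M_{+,2}\times\End M_{-,2}$, where
$$I=(u+v)(b+2c)+b^2+4bc+2c^2.$$
Each kind has a local endomorphism ring with residue field $\FF_2$. Hence the unit group $\mathcal U$ has volume $2^{-I}\varphi_u\varphi_v\varphi_b\varphi_c$.

A pair $(S_+,S_-)$ of integral Hermitian matrices defines an integral form on the module if and only if two conditions hold. First, the rows of $S_\pm$ of the third kind are divisible by $\theta$, and those of the fourth kind by $2$. Second, the blocks $(3,3)$, $(3,4)$, $(4,4)$ of $S_++S_-$ are divisible by $2$, $2\theta$, $4$ respectively. These pairs form a set of volume $2^{-I'}$, where
$$I'=\big[(u+v)(b+2c)+b(b+1)+4bc+2c^2\big]+\big[\tfrac12b(b-1)+bc+c^2\big].$$
One checks that
$$(\tfrac b2+c)n+I-I'=k(n-k)-\Delta,\qquad \Delta=uv+\tfrac12b(u+v)+\tfrac12b(b+1).$$

The local classes of pairs with the given module are $\mathcal U$-orbits of such forms. We sum over them, using \eqref{braun} and \eqref{orbit}. The mass of all pairs with a given $k$, divided by $\mu_n$, is then at most
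$$\frac{4e_ke_{n-k}}{1.37}\;x_k\sum_{u,b}\frac{2^{-\Delta}}{\varphi_u\varphi_v\varphi_b\varphi_c},\qquad x_k=(2\pi)^{k(n-k)}\prod_{j=1}^k\frac{(j-1)!}{(n-k+j-1)!}.$$
For $k=1$ the sum is less than $6.93$, and the bound is less than $15.5\,x_1$. For any $k$ we have $v\ge u$, so the sum is at most
$$3.463^2\,\sum_u\frac{2^{-u^2}}{\varphi_u}\sum_{b\text{ even}}\frac{2^{-b(b+1)/2}}{\varphi_b}<35.$$
The bound is then less than $97\,x_k$.

We have $x_{k+1}/x_k=\prod_{j=k+1}^{n-k-1}(2\pi/j)$. Pairing $j$ with $n-j$ shows that $x_k\le x_3$ for $3\le k\le n/2$. The total is therefore at most
$$15.5\,x_1+97\,(x_2+\tfrac n2x_3).$$
This expression decreases with $n$. For $n=19$ we have $x_1<0.0364$, $x_2<6.1\cdot10^{-4}$ and $x_3<8.7\cdot10^{-6}$, so it is less than $0.64$.
\end{proof}

\begin{lemma}\label{odd}
The lattices $M$ admitting an automorphism of odd prime order have mass less than $0.07\,\mu_n$.
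\end{lemma}

\begin{proof}
Let $\ga$ have odd prime order $\ell$, and put $t=\ell-1$. Let $M_0$ be the fixed lattice of $\ga$, of rank $k$. Its orthogonal complement $M'$ is a Hermitian lattice of rank $m\ge1$ for the field $K'=\QQ(\zeta_{4\ell})$, with $n=k+tm$. The real subfield $F'$ has degree $t$ and discriminant $2^t\ell^{t-1}$, and $K'/F'$ is unramified at all finite places.

The group $M/(M_0\oplus M')$ is a non-degenerate Hermitian space over $\ZZ[i]/\ell$, of some rank $c$. Away from $\ell$ both lattices are unimodular. At $\ell$ they are as in (M1), with the same $c$ and the same parameter $q=\chi(\ell)\ell$. So $c$ determines the genus of $M'$. By \eqref{mass}, \eqref{braun} and \eqref{orbit}, the masses for a given $c$ satisfy
$$\sum\mass(M_0)\le6.73\,B_k\Big|\qbin kc_q\Big|,$$
$$\mass(M')=2B_m^t\,2^{-tm/2}\,\ell^{(t-1)m^2/2}\,\Big|\qbin mc_q\Big|\prod_{j=1}^mL(j,\chi_{K'/F'}^j).$$
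The first sum runs over the possible genera of $M_0$.

The number of gluings is $g_c=\ell^{c^2}\prod_{j=1}^c(1-q^{-j})$. We claim that
$$\sum_c\Big|\qbin kc_q\qbin mc_q\Big|\,g_c\le2.4\,\ell^{km}.$$
If $q=\ell$, the sum counts the $k\times m$ matrices over $\FF_\ell$. Suppose $q=-\ell$. Then any product of consecutive factors $1-q^{-j}$ is at most $4/3$, and it is at least $1$ if it starts at $j=1$. So the $c$-th term is at most $\frac{16}9\ell^{km-(k-c)(m-c)}$, and the claim follows.

The value $L(1,\chi_{K'/F'})$ is a product of $t$ Dirichlet $L$-values, for primitive characters of conductor at most $4\ell$. By \cite{Ram}, each has modulus at most $1+\frac12\log4\ell$. For $j\ge2$ the $j$-th factor is at most $\zeta(j)^t$, where $\zeta(s)$ is Riemann's function. Moreover $2^{-m/2}\prod_{j=2}^m\zeta(j)<0.823$.

Stirling's expansion for the Barnes function \cite{Nem} gives, for $s\ge1$,
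\begin{equation}\label{barnes}
\log B_s=\frac{s^2}2\Big(\log\frac s\pi-\frac32\Big)+\frac s2\log2-\frac{\log s}{12}-\epsilon_s,\quad 0.165<\epsilon_s<0.17.
\end{equation}
Put $x=k/n$ and $y=1-x=tm/n$. Then
$$\log\frac{\ell^{km+(t-1)m^2/2}B_kB_m^t}{B_n}\le-\frac{tmn}2\Psi+\frac{\log n}{12}+0.17-0.165\,t,$$
where
$$\Psi=\Big(1+x-\frac yt\Big)\Big(\log\frac n\pi-\frac32-\frac{\log\ell}t\Big)+\frac{x^2}y\log\frac1x+\frac yt\log\frac ty .$$
A lattice with one such element $\ga$ has at least $t$ of them. Collecting these estimates, the proportion of the mass due to $(\ell,m)$ is at most
\begin{equation}\label{term}
\frac{28}t\,n^{1/12}\,\beta_\ell^{\,t}\,e^{-tmn\Psi/2},\qquad\beta_\ell=0.7\,(1+\tfrac12\log4\ell).
\end{equation}

Now $\log(1/x)\ge y$, $\log(1/y)\ge x$ and $\log(n/\pi)-3/2>0.299$. With $\kappa=0.299-(\log\ell)/t$ we obtain
$$\Psi\ge\Big(1-\frac1t\Big)x^2+\Big(\Big(1+\frac1t\Big)\kappa-\frac{\log t-1}t\Big)x+\Big(1-\frac1t\Big)\kappa+\frac{\log t}t .$$
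The right side is at least
$$\begin{array}{ll}
0.5x^2-0.223x+0.221&(\ell=3),\\
0.75x^2-0.226x+0.269&(\ell=5),\\
0.83x^2-0.162x+0.277&(\ell=7),\\
0.9x^2-0.131x+0.269&(\ell\ge11).
\end{array}$$
For the last line use $\kappa>0$ and $(1-1/t)\log\ell\le\log t$.

For $\ell=3$ we thus have $\Psi\ge0.19$. If moreover $m=1$, then $x\ge17/19$ and $\Psi\ge0.42$. So the terms \eqref{term} with $\ell=3$ add up to at most
$$35\,n^{1/12}\Big(e^{-0.42n}+\sum_{m\ge2}e^{-0.19mn}\Big)<0.05 .$$
For $\ell\ge5$ we have $\Psi\ge1/4$. Since $\ell\le n+1$, we also have $\beta_\ell e^{-n/8}\le b_n$, where $b_n=0.7(1+\frac12\log(4n+4))e^{-n/8}<0.21$. These terms add up to at most
$$\frac{7\,n^{1/12}\,b_n^4}{(1-b_n^2)(1-e^{-n/2})}<0.02 .$$
Both expressions decrease with $n$, so it suffices to evaluate them at $n=19$.
\end{proof}

\begin{theo}\label{main}
Let $g\ge3$. Then $\Sing(\sA_g)$ is connected if and only if
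$$g\in\{4,7,10,12,13\}.$$
For $g\ge19$ it has more than $\mu_g$ isolated points. The number $N_g$ of its connected components satisfies
$$\log N_g=\frac{g^2}2\log\frac g\pi-\frac34g^2+O(g).$$
\end{theo}

\begin{proof}
The dimensions $g\le18$ are covered by Propositions \ref{connected} and \ref{small}. Let $g=n\ge19$. By Lemmas \ref{invol} and \ref{odd}, the lattices with no involution and no element of odd prime order have mass greater than $0.29\,\mu_g$. Since $|U(M)|\ge4$, there are more than $\mu_g$ of them.

For such a lattice, $U(M)$ is a $2$-group whose only element of order $2$ is $-1$, and it has the central element $i$ of order $4$. So it is cyclic. It is the automorphism group of the principally polarized variety $M_\RR/M$, which determines $M$. By Theorem \ref{structure}, these varieties are isolated points of $\Sing(\sA_g)$.

By \eqref{barnes}, it remains to show that $N_g\le e^{O(g)}B_g$. The components with $\si^2=-1$ number at most $4g\cdot2\mu_g$, by Lemma \ref{bound} and (M3).

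Now fix $(p,n,h)$ with $p$ odd. There are at most $2^d$ definite types, and Lemma \ref{bound} gives $|U(M)|\le2pn\cdot p^{2h^2+h}$. By (M2), these types contribute at most $e^{O(g)}p^{hn}W_n$ components.

For $p\ge5$, the logarithm of this number is at most
$$\tfrac12dn^2\log(np)+hn\log p+O(g\log g)\le\tfrac14g^2\log g+O(g^2).$$
For $p=3$ we have $W_n=O(B_n)$ and $n\ge2g/3$. For large $g$, each of the $h$ factors of $B_g/B_n$ exceeds $3^n$, so $3^{hn}B_n\le B_g$. As there are $O(g^2)$ triples $(p,n,h)$, the bound follows.
\end{proof}

\section{Some open questions}

By Theorem \ref{structure}, a connected component other than $\sS_0$ has dimension $h(h+1)/2$ with $h\le g/3$. We found a curve of this kind in $\sA_{17}$. Which values of $h$ occur for a given $g$?

One may also ask which of these components remain separated after taking closures in the Satake compactification, or in a toroidal one.

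Finally, our arguments are confined to characteristic zero. In characteristic $p$ a product of supersingular elliptic curves carries quaternionic lattices, and these can join components which are disjoint over $\CC$. We do not know for which pairs $(g,p)$ the singular locus is connected.

\end{document}
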